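\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mv}{\mathcal{V}}
\newcommand{\pic}{\mathrm{Pic}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Generic automorphisms acting trivially in cohomology]{Generic automorphisms of simply connected canonically polarized surfaces acting trivially in cohomology}
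\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct simply connected complex projective surfaces $S$ with ample canonical bundle and an involution that acts trivially both on $H^*(S,\bz)$ and on the space of first order deformations of $S$. Hence there are entire components of the moduli space in which every surface has a nontrivial automorphism topologically isotopic to the identity. The Seshadri constants of $K_S$ can be made arbitrarily large at all points.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

An automorphism of a compact complex manifold $X$ is \emph{numerically trivial} if it acts trivially on $H^*(X,\bq)$, and \emph{cohomologically trivial} if it acts trivially on $H^*(X,\bz)$. Automorphisms of the second kind preserve every marking of the cohomology, so they obstruct the usual construction of fine moduli spaces (\cite[Lecture~10]{Pop77}). The corresponding problem in Teichm\"uller theory concerns automorphisms isotopic to the identity. Following Catanese \cite{Cat13}, one calls $X$ \emph{rigidified} if no nontrivial automorphism is smoothly isotopic to the identity. Whether all surfaces of general type are rigidified is an open question, see the introduction of \cite{CaL21}.

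A curve of genus at least $2$ has no numerically trivial automorphism other than the identity. On surfaces of general type such automorphisms exist, but they are strongly restricted. By Peters \cite{Pe79} they force $K_S^2=8\chi(\mo_S)$ or $9\chi(\mo_S)$ when $|K_S|$ is base point free, and by Cai \cite{Cai04} they form a group of universally bounded order. The irregular case has been studied by Cai, Liu and Zhang (\cite{CLZ13}, \cite{Liu18} for $q\geq 2$, and \cite{CL18} for $q=1$). Cohomologically trivial involutions were found by Cai \cite{Cai07} on surfaces with $q=1$, and by Catanese and Frapporti \cite{CF26} on a surface isogenous to a product. In both cases the fundamental group is infinite.

One may hope that faithfulness is restored if $S$ is simply connected, or if $K_S$ is positive enough, or at least after a general deformation of $S$. We show that it can fail under all three assumptions at once.

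\begin{thm}\label{main}
For every integer $N\geq 1$ there is a simply connected smooth projective surface $S$ with an involution $\sigma$ such that the following holds.
\begin{enumerate}
\item[(i)] $K_S$ is ample, and $K_S\Gamma\geq N\,\mult_x\Gamma$ for every curve $\Gamma\subset S$ and every point $x\in\Gamma$.
\item[(ii)] $\sigma$ acts trivially on $H^*(S,\bz)$.
\item[(iii)] $\sigma$ acts trivially on $H^1(S,\Theta_S)$.
\end{enumerate}
For given $N$ there are such surfaces with a fixed negative signature and arbitrarily large geometric genus.
\end{thm}

Property (iii) says that the involution cannot be deformed away. This gives the following consequence.

\begin{cor}\label{cor: moduli}
The moduli space of smooth surfaces with ample canonical bundle has infinitely many irreducible components in which every surface is simply connected and has a holomorphic involution isotopic to the identity through homeomorphisms.
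\end{cor}

On these components, neither a marking of the cohomology nor a marking by an isotopy class of homeomorphisms removes the automorphisms, even at the general point. Since the K\"ahler--Einstein metric is unique, the involutions are also isometries of simply connected Einstein $4$-manifolds with negative scalar curvature.

We do not settle Catanese's question itself, because we cannot decide whether $\sigma$ is \emph{smoothly} isotopic to the identity. The theorem shows that a positive answer would have to distinguish smooth from topological isotopy in dimension four, even for general surfaces with a very positive canonical bundle.

The surfaces are birational to $(\bz/2\bz)^2$-covers (\cite{Cat84}, \cite{Par91}) of a rational surface $Y$. As in the examples of \cite[Sec.~4]{CL18}, the characters that are nontrivial on $\sigma$ are excluded from the cohomology one at a time. Here this is done by two rulings of $Y$. Each has a single singular fibre, and the two singular fibres have the same components of odd multiplicity. Ampleness of $K_S$ requires that all their other components be different.

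We find such rulings in Section~\ref{sec: many}, using a variant of the Cremona action on blow-ups of the plane (\cite{Nag60}, \cite{DO88}) that keeps a large set of negative curves fixed. Properties (i) and (ii) are proved in Section~\ref{sec: cover}. Property (iii) reduces to a Torelli-type statement: to first order, $Y$ is determined by the points which a smooth fibre of one ruling cuts out on the singular fibre of the other. This is proved in Section~\ref{sec: def}.

\medskip

\noindent{\bf Notation and Conventions.} The ground field is $\bc$.
\begin{itemize}
\item $\Theta_X$ is the tangent sheaf of $X$, and $\Theta_X(-\log D)$ is the subsheaf of vector fields tangent to a divisor $D$.
\item $e(X)$ is the topological Euler characteristic and $\rho(X)$ the Picard number.
\item A $(-1)$-curve is a smooth rational curve of self-intersection $-1$. Such a curve extends uniquely to any small or first order deformation of the surface, and so does its contraction.
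\item Trees are finite. The valence of a vertex $i$ is $v_i$. A vertex is a \emph{leaf} if $v_i=1$ and \emph{inner} if $v_i\geq2$.
\end{itemize}

\section{Basic properties of $T$-surfaces}\label{sec: basic}

Let $T$ be a tree with $m$ vertices.

\begin{defn}
Let $Y$ be a smooth projective rational surface with $\rho(Y)=2m$. A \emph{$T$-ruling} of $Y$ is a collection of smooth rational curves $C_i$ and $E_e$, indexed by the vertices $i$ and the edges $e$ of $T$, such that
\[
C_i^2=-2v_i,\qquad E_e^2=-1,\qquad C_iE_e=1\ \text{ if $i$ is an end of $e$},
\]
and any other two of these curves are disjoint. A \emph{$T$-surface} is a surface together with a $T$-ruling.
\end{defn}

For a leaf $a$ we write $E_a$ for the curve belonging to its edge. Contracting $E_a$ and then $C_a$ produces a $(T\setminus\{a\})$-surface. The inverse operation will be called \emph{attaching a leaf at $p$}. Here $p$ is a point of some $C_j$ lying on no $E_e$; one blows up $p$, and then the point where the exceptional curve meets the strict transform of $C_j$.

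Thus a $T$-surface contracts to a $T'$-surface for every subtree $T'\subset T$. If $T'$ is a single vertex we get a Hirzebruch surface $\bF_n$ with a fibre. It follows that
\[
\Phi=\sum_i C_i+2\sum_e E_e
\]
is a fibre of a $\bp^1$-fibration $Y\to\bp^1$, all of whose other fibres are smooth. We denote its class by $F$. The classes $K=K_Y$, $C_i$ and $E_e$ form a basis of $\pic(Y)_\bq$, and their intersection numbers depend only on $T$. We use this basis to identify the spaces $\pic(Y)_\bq$ of all $T$-surfaces.

\begin{lem}\label{lem: family}
The $T$-surfaces form two deformation classes, distinguished by the lattice $\pic(Y)\subset\pic(Y)_\bq$. For each class there is a family of $T$-surfaces over an irreducible variety $\mb$, such that every member of the class is a specialization of members of this family. Contraction to a subtree is bijective on deformation classes.
\end{lem}
\begin{proof}
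Fix a vertex $o$ and let $\bF_n$ be the corresponding contraction. The lattice $\pic(\bF_n)$ is the orthogonal complement in $\pic(Y)$ of the components of $\Phi$ other than $C_o$. It is even if and only if $n$ is even, so $\pic(Y)$ determines the parity of $n$.

Conversely, $\bF_n$ deforms together with its ruling to $\bF_0$ or $\bF_1$, and the blow-ups can be carried along. Let $\mb$ parametrize the successive choices of points at which leaves are attached, starting from $\bF_0$ or $\bF_1$. Each point varies in a dense open subset of $\bp^1$, so $\mb$ is irreducible. For the last assertion take $o$ in the subtree.
\end{proof}

From now on we fix one of the two classes, and denote its lattice by $\Lambda_T$. A \emph{general} $T$-surface is a general member of $\mb$. By the lemma, an open condition that holds on one $T$-surface holds on the general one.

\begin{defn}
Let $g$ be an isometry of $\Lambda_T$ that fixes $K$ and permutes the classes $C_i$. We say that $g$ \emph{holds on} a $T$-surface $Y$ if all classes $gE_e$ are represented by $(-1)$-curves on $Y$. This is an open condition. We call $g$ \emph{admissible} if it holds on some, hence on the general, $T$-surface.
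\end{defn}

If $g$ holds on $Y$, the curves in the classes $gC_i$ and $gE_e$ form a second $T$-ruling, with singular fibre $g\Phi$. We write $Y^g$ for $Y$ equipped with this $T$-ruling. A class $x$ on $Y^g$ is the class $gx$ on $Y$. Since $g$ preserves $\Lambda_T$, the $T$-surfaces $Y$ and $Y^g$ lie in the same deformation class.

\begin{lem}\label{lem: group}
{\rm (i)} The admissible isometries form a group.

{\rm (ii)} Let $T'\subset T$ be a subtree, and let $g$ be an admissible isometry of $\Lambda_{T'}$ that fixes every $C_i$. Extend $g$ by the identity on the orthogonal complement of $\Lambda_{T'}$ in $\Lambda_T$. Then the extension is admissible. It fixes every $C_i$, and it fixes $E_e$ for every edge $e$ outside $T'$.
\end{lem}
\begin{proof}
(i) If $g$ holds on $Y$ then $g^{-1}$ holds on $Y^g$. If $g$ and $h$ are admissible, then both $g^{-1}$ and $h$ hold on a general $Y$, and hence $gh$ holds on $Y^{g^{-1}}$.

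(ii) Start with a $T'$-surface on which $g$ holds, and attach the remaining vertices at points that lie on none of the curves $E_e$ and $gE_e$.
\end{proof}

\section{Rational surfaces with many $T$-rulings}\label{sec: many}

\subsection{An elementary change of ruling}
Let $P=(i_1,\dots,i_5)$ be a path with five vertices in $T$, and put $C'=C_{i_1}$ and $C''=C_{i_5}$. Contract a $T$-surface to a $P$-surface, and then contract the four remaining curves $E_e$. This gives a surface $X_P$ with $K_{X_P}^2=4$, whose singular fibre is a chain with self-intersections
\begin{equation}\label{eq: chain}
-1,\,-2,\,-2,\,-2,\,-1.
\end{equation}
Let $\Psi\in\Lambda_T$ be the pull-back of $-K_{X_P}-F$.

\begin{lem}\label{lem: psi}
On a general $T$-surface, $\Psi$ is the fibre class of a $\bp^1$-fibration $\psi$ with the following properties.
\begin{enumerate}
\item[(i)] $C'$ and $C''$ are sections. All other $C_i$ and all $E_e$ lie in fibres.
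\item[(ii)] Every component of a singular fibre is one of the $C_i$ or a $(-1)$-curve.
\item[(iii)] If $a$ is a leaf adjacent to $i_1$ or $i_5$, then $G_a:=\Psi-C_a-E_a$ is the class of a $(-1)$-curve.
\end{enumerate}
\end{lem}
\begin{proof}
All curves involved extend to nearby $T$-surfaces, so one example in each deformation class is enough. Take a projection $\psi\colon\bp^1\times\bp^1\to\bp^1$, two disjoint sections $C',C''$ and a fibre $\Sigma$. We blow up four times in one of two ways.
\begin{enumerate}
\item[(a)] Blow up $C'\cap\Sigma$ and $C''\cap\Sigma$, and then a general point on each of the two exceptional curves.
\item[(b)] Blow up $C'\cap\Sigma$, then the node of the resulting fibre, and then a general point of the second exceptional curve. Finally blow up a general point of $C''$.
\end{enumerate}
In both cases $C'$ and $C''$ become the ends of a chain \eqref{eq: chain}, and blowing up its nodes gives a $P$-surface. Contract the chain onto its middle curve. The third exceptional curve then becomes a section of a Hirzebruch surface, of self-intersection $0$ in case (a) and $-1$ in case (b). So both deformation classes occur. The fibre class of $\psi$ equals $-K_{X_P}-F$, because the two classes have the same intersection numbers with $K_{X_P}$ and with the five curves of the chain.

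Now attach the other vertices of $T$ at general points. A general point of $C'$ or $C''$ lies on a smooth fibre of $\psi$, whose strict transform is a $(-1)$-curve. A general point of any other $C_i$ lies on no further fibre component. This proves (i), (ii) and (iii).
\end{proof}

\begin{lem}\label{lem: move}
Let $a$ and $b$ be leaves adjacent to $i_1$ and $i_5$ respectively. There is an admissible involution $\tau_{ab}$ with
\[
C_a\mapsto C_b,\qquad E_a\mapsto G_b,\qquad E_b\mapsto G_a,
\]
which fixes $\Psi$ and all components of $\Phi$ other than $C_a,C_b,E_a,E_b$. On the orthogonal complement of the classes $C_i$ it acts as the reflection in
\[
w_{ab}=2\Psi-(C_a+2E_a)-(C_b+2E_b).
\]
We have $w_{ab}^2=-4$ and $w_{ab}E_a=w_{ab}E_b=1$. Moreover, $w_{ab}$ is orthogonal to $K$, to all $C_i$, and to all other $E_e$.
\end{lem}
\begin{proof}
Put $\alpha=G_b-E_a$ and $\beta=G_a-E_b$. Then
\[
\alpha^2=\beta^2=-2,\qquad \alpha\beta=K\alpha=K\beta=0.
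\]
The only nonzero intersection numbers of $\alpha$ with components of $\Phi$ are $\alpha E_a=\alpha C_b=1$ and $\alpha C_a=-1$. The same holds for $\beta$ with $a$ and $b$ interchanged. Hence the product of reflections
\[
\tau_{ab}(x)=x+(x\alpha)\alpha+(x\beta)\beta
\]
acts as stated, and it is admissible by Lemma~\ref{lem: psi}, (iii). The remaining assertions follow from $\alpha+\beta=w_{ab}$ and $\alpha-\beta=C_a-C_b$.
\end{proof}

\subsection{Rulings of large degree}
Fix $v\geq3$, and let $T_0$ be the ball of radius $5$ about a vertex of the infinite $v$-regular tree. Let $m_0$ be its number of vertices. We denote by $\mg$ the group of admissible isometries of $\Lambda_{T_0}$ that fix every $C_i$.

\begin{prop}\label{prop: large}
Let $x_1,\dots,x_k\in\Lambda_{T_0}$. Suppose that each $x_\nu$ is represented, on some $T_0$-surface, by an irreducible curve different from the $C_i$. Then for every $n$ there is a $g\in\mg$ with $|gF\cdot x_\nu|\geq n$ for all $\nu$.
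\end{prop}
\begin{proof}
A \emph{tripod} will be a subtree formed by three paths of three edges each, issuing from a common vertex $z$. Every edge $e$ of $T_0$ is an extreme edge of a tripod. Indeed, take a path of three edges that starts with $e$ and runs towards the centre of $T_0$, and past it if necessary. Its end $z$ has distance at most $2$ from the centre, so two more legs can be added at $z$.

Consider a tripod with leaves $a,b,c$. Lemma~\ref{lem: move}, applied to the tripod, gives classes $\Psi_{ab}$ and $w_{ab}$ and an involution $\tau_{ab}$, and similarly for the other two pairs. Let $\bF$ be the Hirzebruch surface obtained by contracting to $z$. Then
\[
\Psi_{ab}=-K_{\bF}-F-\delta_a-\delta_b,
\]
where $\delta_a$ is the sum of the exceptional classes of the two blow-ups that create the inner vertices on the leg of $a$. As $(K_{\bF}+F)^2=4$ and $\delta_a^2=-2$, we get $\Psi_{ab}\Psi_{ac}=2$. Therefore
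\[
w_{ab}w_{ac}=4\Psi_{ab}\Psi_{ac}+(C_a+2E_a)^2=6 .
\]
So $w_{ab}$ and $w_{ac}$ span a nondegenerate plane $\Pi$, on which $\tau_{ab}\tau_{ac}$ has determinant $1$ and trace $7$.

The isometry $\gamma=(\tau_{ab}\tau_{ac})^3$ fixes every $C_i$. By Lemma~\ref{lem: group} it extends to an element of $\mg$. This element is the identity on $\Pi^\perp$, and its eigenvalues on $\Pi$ are real and irrational. The Zariski closure of $\langle\gamma\rangle$ is thus the connected group $\mathrm{SO}(\Pi_\bc)$. Let $\mg_0\subset\mg$ be generated by the elements $\gamma$ for all tripods and all orderings of their leaves. Its Zariski closure $G$ is generated by connected groups, so it is an irreducible variety.

\medskip

\noindent{\bf Claim.} For $x=x_\nu$ the function $g\mapsto gF\cdot x$ is not constant on $G$.

\begin{proof}[Proof of the claim]
Suppose it is constant. Since $Fw_{ab}=4$, the projection of $F$ to $\Pi$ is a nonzero rational vector, hence not an eigenvector of $\gamma$. So the vectors $\gamma^jF-F$ span $\Pi$, and $x$ is orthogonal to $\Pi$. Permuting $a,b,c$, we see that $x$ is orthogonal to
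\[
\tfrac12(w_{ab}+w_{ac}-w_{bc}).
\]
This class has intersection number $1$ with $E_a$, and $0$ with $K$ and with all other components of $\Phi$. As the tripod varies we obtain such a class for every edge of $T_0$. These classes span the orthogonal complement of $K$ and the $C_i$. Hence
\[
x=-\lambda K-\sum_i \lambda_iC_i\qquad\text{with }\lambda,\lambda_i\in\bq .
\]
Let $\Gamma$ be an irreducible curve in the class $x$ as in the hypothesis. From $\Gamma F\geq0$ and $\Gamma C_i\geq0$ we get $\lambda\geq0$ and $\lambda_i\geq \lambda(1-1/v_i)$. Choose an edge $e$ joining two inner vertices $i,j$, with $E_e\neq\Gamma$. Then
\[
0\leq \Gamma E_e=\lambda-\lambda_i-\lambda_j\leq -\lambda/3 .
\]
So $\lambda=0$ and $x=-\sum \lambda_iC_i$ with all $\lambda_i\geq0$. This is not the class of a curve.
\end{proof}

By the claim and the irreducibility of $G$, the product of the functions $gF\cdot x_\nu-j$, over all $\nu$ and all integers $|j|<n$, is not identically zero on $G$. So it is nonzero at some element of the dense subgroup $\mg_0$.
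\end{proof}

\section{Surfaces with a cohomologically trivial involution}\label{sec: cover}

The rational surfaces that we need are provided by the next proposition, whose proof is given at the end of Section~\ref{sec: def}.

\begin{prop}\label{prop: base}
For every $v\geq3$ there is a tree $T$ with inner vertices, all of valence at least $v$, such that the following holds for every $n\geq1$. There is a surface $Y$ with two $T$-rulings having the same set of curves $C_i$, and there are smooth fibres $F_1$ and $F_2$ of these rulings meeting transversally, such that
\begin{enumerate}
\item[(i)] $(F_1+F_2)\Gamma\geq4n$ for every irreducible curve $\Gamma$ different from the $C_i$;
\item[(ii)] $h^1\big(Y,\Theta_Y(-\log F_j)(-R_{3-j})\big)\leq2\ell$ for $j=1,2$.
\end{enumerate}
Here $\ell$ is the number of leaves of $T$, and $R_j$ is the reduced part of the singular fibre $\Phi_j$ of the $j$-th ruling.
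\end{prop}

Take such a $Y$, and put $C=\sum C_i$ and $d=F_1F_2$. Note that $d\geq 4n$ by (i). Let $\varphi_j$ be a rational function with divisor $F_j-\Phi_j$, and let
\[
\pi\colon\tilde S\to Y
\]
be the normalization of $Y$ in $\bc(Y)(\sqrt{\varphi_1},\sqrt{\varphi_2})$. This is a $(\bz/2\bz)^2$-cover branched along $F_1+F_2+C$. We define $\sigma$ as the element that changes the sign of both square roots.

The only singular points of the branch curve are those of $F_1\cap F_2$, where $\varphi_1,\varphi_2$ are local coordinates. So $\tilde S$ is smooth. The inertia group along $C$ is $\langle\sigma\rangle$. Each $C_i$ is simply connected and disjoint from the rest of the branch curve, so its preimage consists of two disjoint rational curves of self-intersection $-v_i$. Over the leaves these are $(-1)$-curves. Let
\[
\eta\colon\tilde S\to S
\]
be the contraction of these $2\ell$ curves. The involution $\sigma$ descends to $S$.

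\begin{lem}\label{lem: pi1}
The surface $S$ is simply connected.
\end{lem}
\begin{proof}
Put $Y^\circ=Y\setminus(F_1\cup F_2\cup C)$, and let $\mu_j\in\pi_1(Y^\circ)$ be a meridian of $F_j$. The map $\varphi_2\colon Y^\circ\setminus\Phi_2\to\bc^*$ is smooth and surjective with connected fibres. For such a map the homotopy sequence of a general fibre is right exact (\cite[Lemma~1.5]{No83}). Hence $\pi_1(Y^\circ)$ is generated by $\mu_2$ and the fundamental group of a fibre close to $F_2$. Since $F_1$ is transversal to $F_2$, the pair $(Y,F_1)$ is topologically a product near $F_2$. Therefore $\mu_2$ is central.

The quotient by $\mu_2$ is $\pi_1(Y\setminus(F_1\cup C))$. It is generated by $\mu_1$, because $Y\setminus(F_1\cup\Phi_1)$ is a $\bp^1$-bundle over $\bc^*$. So $\pi_1(Y^\circ)$ is abelian and generated by $\mu_1,\mu_2$. The fundamental group of $\pi^{-1}(Y^\circ)$ is then generated by $\mu_1^2$ and $\mu_2^2$. These are meridians of the curves over $F_1$ and $F_2$, and they become trivial in $\tilde S$.
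\end{proof}

\begin{lem}\label{lem: coh}
The involution $\sigma$ acts trivially on $H^*(S,\bz)$.
\end{lem}
\begin{proof}
Let $\chi_j$ be the character by which the Galois group acts on $\sqrt{\varphi_j}$. The characters that are nontrivial on $\sigma$ are $\chi_1$ and $\chi_2$. The surface $Z_j=\tilde S/\ker\chi_j$ is the double cover of $Y$ branched along the smooth curve $F_j+C$. It is rational, being birational to a base change of the ruling $\varphi_j$ by a double cover $\bp^1\to\bp^1$. If $T$ has $m$ vertices then $e(Y)=2m+2=e(F_j+C)$, so
\[
e(Z_j)=2e(Y)-e(F_j+C)=e(Y).
\]
Thus $Z_j$ and $Y$ have the same Betti numbers, and $\chi_j$ does not occur in $H^*(\tilde S,\bq)$. It follows that $\sigma$ acts trivially on $H^*(S,\bq)$. By Lemma~\ref{lem: pi1} the integral cohomology of $S$ has no torsion.
\end{proof}

\begin{lem}\label{lem: ample}
The divisor $K_S$ is ample, and $K_S\Gamma\geq\min(n,v-2)$ for every curve $\Gamma\subset S$. Moreover,
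\begin{equation}\label{eq: inv}
p_g(S)=\frac d4,\qquad K_S^2=8\chi(\mo_S)-2\sum_{i\ \mathrm{inner}}v_i,\qquad K_S^2\geq 2n .
\end{equation}
\end{lem}
\begin{proof}
Let $H=F_1+F_2$, and let $A$ be the sum of the $C_i$ over the inner vertices. We have $K_{\tilde S}\equiv\pi^*(K_Y+\frac12H+\frac12C)$, and $\frac12\pi^*(C-A)$ is the exceptional divisor of $\eta$. Hence $\eta^*K_S\equiv\pi^*M$, where
\[
M=\Big(K_Y+\frac14H\Big)+\frac14H+\frac12A .
\]
Since $\rho(Y)\geq3$, the $K_Y$-negative extremal rays are spanned by $(-1)$-curves. The nef divisor $H$ has degree at least $4$ on each of these, so $K_Y+\frac14H$ is nef by the cone theorem. Therefore $M\Gamma\geq n$ for every irreducible curve $\Gamma\subset Y$ different from the $C_i$. Also $MC_i=v_i-2$ for inner vertices, and $MC_i=0$ for leaves. This gives the bound on the degrees of curves in $S$. As $M$ is nef,
\[
K_S^2=4M^2\geq MH\geq2n ,
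\]
and $K_S$ is ample by the Nakai--Moishezon criterion.

By the proof of Lemma~\ref{lem: coh}, only the trivial character and $\chi_1\chi_2$ contribute to $\chi(\mo_S)$. The eigensheaf of $\chi_1\chi_2$ has class $-\frac12H$ and Euler characteristic $d/4$. So $\chi(\mo_S)=1+d/4$. Finally, from $K_Y^2=10-2m$ and $m=2+\sum_{\mathrm{inner}}(v_i-1)$ we compute $4M^2=8+2d-2\sum_{\mathrm{inner}}v_i$.
\end{proof}

\begin{lem}\label{lem: H1}
The involution $\sigma$ acts trivially on $H^1(S,\Theta_S)$.
\end{lem}
\begin{proof}
We have $F_j+C\sim2R_j$, so the $\chi_j$-eigensheaf of $\pi_*\mo_{\tilde S}$ is $\mo_Y(-R_j)$. For a double cover $s^2=x$ with second coordinate $y$, the odd vector fields are generated by $s\partial_x,s\partial_y$, and the even ones by $x\partial_x,\partial_y$. Hence the $\chi_j$-eigensheaf of $\pi_*\Theta_{\tilde S}$ is
\[
\Theta_Y(-\log F_{3-j})(-R_j)
\]
(cf.~\cite[Sec.~4]{Par91}). By Proposition~\ref{prop: base}, (ii), the $\sigma$-anti-invariant part of $H^1(\tilde S,\Theta_{\tilde S})$ has dimension at most $4\ell$.

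Since $H^0(S,\Theta_S)=0$, there is an equivariant exact sequence
\[
0\to\bigoplus_p T_pS\to H^1(\tilde S,\Theta_{\tilde S})\to H^1(S,\Theta_S)\to0,
\]
where $p$ runs over the $2\ell$ points blown up by $\eta$. The exceptional curves are fixed pointwise, so $\sigma$ acts as $-1$ on each tangent space $T_pS$. The first term has dimension $4\ell$ and is therefore the whole anti-invariant part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $n_0=9N^2$, and apply the construction with $v=n_0+2$ and any $n\geq n_0$. By \eqref{eq: inv} the signature $K_S^2-8\chi(\mo_S)$ is negative and independent of $n$, while $p_g(S)\geq n$. In view of the preceding lemmata, it only remains to bound the multiplicity $\mu$ of an irreducible curve $\Gamma$ at a point.

Write $k=K_S\Gamma\geq n_0$. The adjunction formula and the Hodge index theorem give
\[
(\mu-1)^2\leq\mu(\mu-1)\leq\Gamma^2+k+2\leq\frac{k^2}{K_S^2}+2k\leq\frac{3k^2}{n_0}.
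\]
Hence $\mu\leq3k/\sqrt{n_0}=k/N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: moduli}]
The Kuranishi family of $S$ is universal, so $\sigma$ acts on it. The action on the base has finite order and is trivial on the tangent space $H^1(S,\Theta_S)$, hence it is trivial. Thus $\sigma$ extends to every small deformation of $S$, where it is still cohomologically trivial.

In a family of smooth surfaces with ample canonical bundle, the relative automorphism scheme is finite and unramified (\cite{MM64}). The cohomologically trivial involutions form an open and closed part of it. So the surfaces having such an involution form a Zariski closed subset of the moduli space. This subset contains an analytic neighbourhood of $[S]$, and hence every irreducible component through $[S]$. There are infinitely many such components because $p_g(S)$ is unbounded.

Finally, a homeomorphism of a closed simply connected $4$-manifold that acts trivially on integral homology is topologically isotopic to the identity. This is the theorem of Perron and Quinn (\cite{Per86}, \cite[Theorem~1.1]{Qu86}, with corrections in \cite{CH90} and \cite{GGHKP}).
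\end{proof}

\section{Deformations of the two rulings}\label{sec: def}

In this section we prove Proposition~\ref{prop: base}.

\begin{nota}
Let $T_0$, $m_0$ and $\mg$ be as in Section~\ref{sec: many}. Let $P=(i_1,\dots,i_5)$ be a path in $T_0$ whose middle vertex is the centre, with the associated curves $C',C''$ and fibration $\psi$. Put $r=4m_0$. The tree $T$ is obtained from $T_0$ by adding $r$ \emph{extra} leaves at $i_1$ and $r$ extra leaves at $i_5$.

Match the extra leaves at $i_1$ with those at $i_5$, and let $\tau$ be the product of the corresponding $r$ commuting involutions of Lemma~\ref{lem: move}. It is admissible, and $\tau\Phi$ is obtained from $\Phi$ by replacing $E_a$ with $G_a$ for every extra leaf $a$.

By Lemma~\ref{lem: group} we may regard $\mg$ as a group of admissible isometries of $\Lambda_T$. For $g_1,g_2\in\mg$, a general $T$-surface $Y$ carries two $T$-rulings with singular fibres
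\[
\Phi_1=g_1\Phi,\qquad \Phi_2=\tau g_2\Phi .
\]
As before, $F_j$ denotes a smooth fibre and $R_j$ the reduced part of $\Phi_j$.

Let $Y\to Y_1$ and $Y\to Y_2$ be the contractions of $Y$ and $Y^\tau$ to $T_0$-surfaces. The first contracts $E_a$ and $C_a$, the second $G_a$ and $C_a$, for all extra leaves $a$. The curve $F_j$ is pulled back from $Y_j$. For each extra leaf $a$ we have $E_a\subset R_1$ and $G_a\subset R_2$.

We call $g\in\mg$ \emph{good} if $gF\cdot\Gamma\geq2$ for each of the finitely many $(-1)$-curves $\Gamma$ contained in fibres of $\psi$ on a general $T_0$-surface.
\end{nota}

\begin{prop}\label{prop: torelli}
Let $g_1,g_2\in\mg$ be good. Suppose that, for $j=1,2$, the curve $F_j$ has positive intersection number with every $(-1)$-curve in $R_{3-j}$. Then for general $Y$, $F_1$ and $F_2$ we have
\[
h^1\big(Y,\Theta_Y(-\log F_j)(-R_{3-j})\big)\leq2\ell\qquad(j=1,2).
\]
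\end{prop}
\begin{proof}
By semicontinuity and Lemma~\ref{lem: family}, it is enough to find for each $j$ one configuration satisfying the inequality. Passing from $Y$ to $Y^\tau$ interchanges the roles of the two rulings, so we may assume $j=1$.

\medskip

{\bf Step 1.} \emph{The choice of $Y$.} Take a general $T_0$-surface $X=Y_1$ and a general curve $F_1\in|g_1F|$ on it. Put $D=F_1+C'+C''$. Let $U$ be the vector space of first order deformations of the triple $(X,F_1,\psi)$, with the target of $\psi$ fixed, to which all $C_i$ extend. As $X$ is obtained from $\bF_0$ or $\bF_1$ by $2m_0-2$ blow-ups,
\[
\dim U\leq h^1(\Theta_X)+h^0(\mo_{F_1}(F_1))+h^0(\psi^*\Theta_{\bp^1})\leq 2(2m_0-2)+1+3=r .
\]

Let $B^\circ\subset\bp^1$ be the set of points over which the fibre of $\psi$ is smooth and transversal to $D$. For $u\in U$ and $b\in B^\circ$, let $u(b)$ be the induced first order deformation of the pointed curve $(\psi^{-1}(b),D\cap\psi^{-1}(b))$. By Lemma~\ref{lem: generic} below, if $u(b)=0$ for all $b$ then $u=0$. Since $\dim U\leq r$, it follows that for general $b_1,\dots,b_r$
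\begin{equation}\label{eq: r points}
u(b_1)=\dots=u(b_r)=0\quad\Longrightarrow\quad u=0 .
\end{equation}

We construct $Y$ by attaching the extra leaves $a$ at general points $p_a$ of $C'$ and $C''$. Put $b_a=\psi(p_a)$. Then \eqref{eq: r points} holds for the $r$ points $b_a$ with $p_a\in C'$, and also for the $r$ points $b_a$ with $p_a\in C''$. By generality, $\tau g_2$ holds on $Y$ and $F_1+R_2$ has simple normal crossings.

\medskip

{\bf Step 2.} \emph{A reduction.} Consider the exact sequence
\[
0\to\Theta_Y(-\log F_1)(-R_2)\to\Theta_Y(-\log(F_1+R_2))\to\bigoplus_{\Gamma\subset R_2}\Theta_\Gamma(-\partial\Gamma)\to0 ,
\]
where $\partial\Gamma$ is the set of points in which the component $\Gamma$ meets the rest of $F_1+R_2$. This set has one point if $\Gamma=C_i$ for a leaf $i$, and at least three points otherwise. So the last term has $h^0=2\ell$. It remains to show that every class
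\[
\xi\in H^1\big(Y,\Theta_Y(-\log F_1)(-R_2)\big)
\]
maps to zero in $H^1(Y,\Theta_Y(-\log(F_1+R_2)))$.

The image of $\xi$ is a locally trivial first order deformation $(Y_\ep,F_{1,\ep}+R_{2,\ep})$. It comes with a trivialization of each pointed curve $(\Gamma_\ep,\partial\Gamma_\ep)$, for $\Gamma\subset R_2$. The components of $R_2$ are negative curves, so they extend in at most one way. Hence it suffices to prove that $(Y_\ep,F_{1,\ep})$ is trivial.

\medskip

{\bf Step 3.} \emph{Triviality of the deformation.} The contraction $Y\to X$ extends to $Y_\ep\to X_\ep$. Since the $C_i$ extend, $Y_\ep$ is obtained from $X_\ep$ by attaching leaves at points $p_{a,\ep}$ of $C'_\ep$ and $C''_\ep$. The fibration $\psi$ extends to $X_\ep$, because $H^2(\mo_X)=H^1(\mo_X(\Psi))=0$. The extension is unique up to an infinitesimal automorphism of $\bp^1$. Let $\psi'_\ep$ be the extension whose restriction to $C'_\ep$ is independent of $\ep$ in the given trivialization of $C'_\ep$. Define $\psi''_\ep$ in the same way using $C''_\ep$. We obtain two elements $u',u''\in U$.

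Let $a$ be an extra leaf with $p_a\in C''$. The component $G_a$ of $R_2$ meets $C'$, $C_a$ and $F_1$, and no other component of $F_1+R_2$. It maps isomorphically onto $\psi^{-1}(b_a)$, and $\partial G_a$ maps onto $D\cap\psi^{-1}(b_a)$. Likewise $(G_{a,\ep},\partial G_{a,\ep})$ maps isomorphically onto a pointed fibre of $\psi'_\ep$. The point $G_{a,\ep}\cap C'_\ep$ is constant in the trivialization of $C'_\ep$, so this is the fibre over the constant point $b_a$. As $(G_{a,\ep},\partial G_{a,\ep})$ is trivial, we get $u'(b_a)=0$. Now \eqref{eq: r points} yields $u'=0$. The leaves with $p_a\in C'$ show in the same way that $u''=0$.

In particular, both $\psi'_\ep$ and $\psi''_\ep$ map the curves $E_{e,\ep}\subset X_\ep$ to constant points. The $v\geq3$ edges of $T_0$ at $i_1$ give $v$ distinct points of $\bp^1$, so $\psi'_\ep=\psi''_\ep$. Choose a trivialization of $(X_\ep,F_{1,\ep},\psi'_\ep)$. Each $p_{a,\ep}$ lies on one of the constant sections $C',C''$ and on the fibre over the constant point $b_a$. So all the points $p_{a,\ep}$ are constant, and $(Y_\ep,F_{1,\ep})$ is trivial.
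\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: base}]
There are only countably many isometries of $\Lambda_T$. We can therefore choose a $T$-surface $Y$ with the following two properties. First, every admissible isometry holds on $Y$. Second, for every pair $(g_1,g_2)$ as in Proposition~\ref{prop: torelli}, its conclusion holds on $Y$ for general $F_1,F_2$.

By Proposition~\ref{prop: large} there is a good $g_1\in\mg$ with $g_1F\cdot\Psi\geq4n$. Here and below the absolute values can be dropped, since fibre classes are nef. Then $F_1G_a\geq4n$ for every extra leaf $a$.

Let $\mathcal S$ be the set of irreducible curves $\Gamma\subset Y$ different from the $C_i$ and satisfying $F_1\Gamma<4n$. Their intersection numbers with the components of $\Phi_1$ are bounded. These numbers determine a class modulo $\bz F_1$, so the classes of curves in $\mathcal S$ lie in finitely many cosets of $\bz F_1$. In each of these cosets choose a curve of $\mathcal S$ of least degree with respect to an ample divisor. We get curves $\Gamma_1,\dots,\Gamma_k$ such that every member of $\mathcal S$ is linearly equivalent to $\Gamma_\nu+tF_1$, for some $\nu$ and some $t\geq0$.

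None of the $\Gamma_\nu$ is a $G_a$, so their images on $Y_2$ are irreducible curves different from the $C_i$. Applying Proposition~\ref{prop: large} again, we find a good $g_2\in\mg$ with $F_2\Gamma_\nu\geq4n$ for all $\nu$. Then $F_2\Gamma\geq4n$ for all $\Gamma\in\mathcal S$, which proves (i).

By (i), $F_j$ meets every $(-1)$-curve in $R_{3-j}$. So Proposition~\ref{prop: torelli} applies and gives (ii) for general fibres $F_1$ and $F_2$. General fibres meet transversally.
\end{proof}

\appendix

\section{Generically trivial deformations of a fibration}

We prove the lemma used in Step 1 of Proposition~\ref{prop: torelli}, keeping the notation $X$, $F_1$, $D$, $U$ and $B^\circ$ introduced there. Bounding the poles of vector fields by the negativity of the intersection form is a standard device; compare \cite{Wa75}.

\begin{lem}\label{lem: generic}
Let $u\in U$. If $u(b)=0$ for all $b\in B^\circ$, then $u=0$.
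\end{lem}
\begin{proof}
As $F_1$ is general, the union of $D$ and the singular fibres of $\psi$ has simple normal crossings. By Lemma~\ref{lem: psi}, (ii), all its components extend to the deformation $u$. On an affine cover $\{X_\alpha\}$ we can therefore represent $u$ by vector fields $\theta_{\alpha\beta}$ tangent to these components, and by sections $\eta_\alpha$ of $\psi^*\Theta_{\bp^1}$, with
\[
d\psi(\theta_{\alpha\beta})=\eta_\beta-\eta_\alpha .
\]
Over the affine curve $B^\circ$, the deformation is classified by a section of the locally free sheaf $R^1\psi_*\Theta_{X/\bp^1}(-D)$. The value of this section at $b$ is $u(b)$, so it vanishes. Hence there are rational vector fields $\theta_\alpha$ on $X_\alpha$, regular over $B^\circ$ and tangent to $D$, such that
\[
\theta_{\alpha\beta}=\theta_\beta-\theta_\alpha,\qquad d\psi(\theta_\alpha)=\eta_\alpha .
\]
We have to show that the $\theta_\alpha$ are regular along each remaining fibre $\Sigma$. Let $t$ be a local coordinate on $\bp^1$ vanishing at $\psi(\Sigma)$.

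\medskip

{\bf Case 1.} \emph{$\Sigma$ is smooth.} Suppose that the $\theta_\alpha$ have a pole of order $k\geq1$ along $\Sigma$. The fields $t^k\theta_\alpha$ are tangent to both $\Sigma$ and $D$, so they vanish on $\Sigma\cap D$. Their restrictions glue to a nonzero vector field on $\Sigma\cong\bp^1$. This is impossible, because $\Sigma\cap D$ has at least three points.

\medskip

{\bf Case 2.} \emph{$\Sigma$ is singular.} Near $\Sigma$ put $\Theta=\Theta_X(-\log(D+\Sigma_{\mathrm{red}}))$. The map $\zeta\mapsto\zeta(t)/t$ gives an exact sequence
\[
0\to\mv\to\Theta\to\mo_X\to0 .
\]
For a component $\Gamma$ of $\Sigma$, let $n_\Gamma$ be the number of points in which it meets the rest of $D+\Sigma_{\mathrm{red}}$. The line bundle $\mv$ has degree $2-n_\Gamma$ on $\Gamma$.

Call $\Gamma$ a \emph{leaf component} if $\Gamma=C_a$ for a leaf $a$ of $T_0$. Every other component has $n_\Gamma\geq3$, since $v\geq3$ and $g_1$ is good. If $\Sigma$ contains a leaf component $C_a$, then it also contains $E_a$ and the curve $C_j$ of the adjacent inner vertex, and $n_{E_a}\geq4$. In any case, $\Sigma$ has a node where two non-leaf components meet.

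\medskip

\noindent{\bf Claim.} Let $\zeta_\alpha$ be rational sections of $\Theta$ with poles only along $\Sigma$. If all $\zeta_\beta-\zeta_\alpha$ are sections of $\Theta$ and all $\zeta_\alpha(t)/t$ are regular, then the $\zeta_\alpha$ are sections of $\Theta$.

\begin{proof}[Proof of the claim]
After subtracting local sections of $\Theta$, we may assume that the $\zeta_\alpha$ are rational sections of $\mv$. They have a common polar divisor $Z=\sum z_\Gamma\Gamma$. Suppose $Z\neq0$. On each component $\Gamma$ of $Z$ they define a nonzero section of $\mv(Z)|_\Gamma$, so $Z\Gamma\geq n_\Gamma-2$. Hence
\[
Z^2\geq\sum_\Gamma z_\Gamma(n_\Gamma-2).
\]
A negative term comes only from a leaf component $C_a\subset Z$ with $n_{C_a}=1$. In that case $z_{E_a}-2z_{C_a}=ZC_a\geq-1$, so $z_{E_a}\geq z_{C_a}$, and the terms of $C_a$ and $E_a$ have a positive sum. Thus the right hand side is nonnegative, and it is positive if $Z$ contains a non-leaf component. By Zariski's lemma, $Z^2\geq0$ forces $Z$ to be a rational multiple of $\Sigma$, with $Z^2=0$. But then $Z$ contains a non-leaf component, a contradiction.
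\end{proof}

The deformed components of $\Sigma$, taken with their multiplicities, form a fibre of the deformed fibration, say over $t=c\ep$. This means that
\[
\theta_\alpha(t)\equiv c \pmod t .
\]
By the claim, the fields $t\theta_\alpha$ are sections of $\Theta$. They differ by sections of $t\Theta$, so they glue to a section $s$ of $\Theta|_{\Sigma_{\mathrm{red}}}$ whose image in $\mo_{\Sigma_{\mathrm{red}}}$ is $c$.

On a non-leaf component $s$ induces a vector field with at least three zeros, which must vanish. So if $x$ is a local equation of such a component, $s$ is a multiple of $x\partial_x$ along it. At a node $xy=0$ of two non-leaf components, $s$ is then a multiple of both $x\partial_x$ and $y\partial_y$. Hence $s$ vanishes there, and $c=0$.

Now $\theta_\alpha(t)/t$ is regular, and the claim shows that the $\theta_\alpha$ are regular.
\end{proof}

\end{document}
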